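\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Conductance of Atomic Wires between Semi-Infinite Crystalline Electrodes in the Limit of Infinite Lateral Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Conductance traces of atomic wires between semi-infinite crystals are usually computed in a lateral supercell, that is, for a periodic array of wires. We determine analytically what such a calculation yields as the cell becomes infinite. The results hold for finite-range Hamiltonians, including real-space Kohn-Sham Hamiltonians with nonlocal pseudopotentials. The conductance and channel transmissions of the single wire are recovered when surface states have no weight at the contacts. Otherwise, for almost every wire and energy, the conductance at one $k$ point has no limit. We bound the thermally averaged conductance for all cells, find its exact limit for multi-orbital contacts with a Shockley band in elongated cells, and give a closed formula for symmetric wires attached through one orbital. A three-atom wire whose true conductance falls monotonically on stretching can show, in an infinite cell, a minimum followed by a rise before breaking.
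\end{abstract}

\maketitle

A metallic contact that is pulled apart in a break junction or a scanning tunneling microscope narrows to a single atom, or a short chain, before it breaks \cite{review}. The conductance of this last stage is of the order of G$_0=2e^2/h$ and is carried by a few channels. Its variation with the electrode spacing is a signature of the element. Gold gives a nearly flat plateau, whereas the conductance of aluminum rises as the contact is stretched \cite{alexp}.

Theory has addressed this rise with tight-binding models \cite{cuevas} and with density-functional calculations. Ono and Hirose \cite{ono} extended the overbridging boundary-matching method \cite{obm} to nonlocal pseudopotentials and placed a relaxed three-atom aluminum wire between semi-infinite Al(001) crystals. They obtained one dominant channel, a conductance near G$_0$, and a trace that passes through a minimum and rises before rupture. Their calculation, like related ones \cite{alcalc}, uses a lateral supercell, so the crystals are joined by an array of wires. The array has been expected to approach the single wire as the cell grows \cite{tj}. Real-space self-energies now allow a single junction to be treated numerically \cite{papior}, and on Au(111) the result differs appreciably from that of cells up to $8\times8$ \cite{li}. To our knowledge, the infinite-cell limit itself has not been determined.

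In this Letter we analyze that limit for an arbitrary crystal face and wire geometry. We show that the array reproduces every wire exactly when surface states have no weight at the contacts. When they do have weight, their absorptive contribution to the electrode Green's function is replaced by a real term with Cauchy statistics, which does not diminish with the cell size. We derive the resulting conductance and show that it can have the very shape of trace reported for aluminum while the single wire does not. All results are analytic. We do not recompute the aluminum wire.

First, we specify the model. The Hamiltonian acts on a real-space grid or an orthonormal localized basis and has finite range, as do finite-difference kinetic operators and nonlocal pseudopotentials with a finite core radius. The two clean electrodes, $L$ and $R$, share a lateral period. At lateral wave vector $k\in[-\pi,\pi)^2$ each is block tridiagonal, with diagonal blocks $h_0,h,h,\dots$ and upper blocks $B_0,B,B,\dots$, all trigonometric polynomials in $k$. The top layer is thick enough to contain the surface relaxation. The vacuum is cut off, so that the electrodes communicate only through the wire.

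We write $H=H_0+V$, where $H_0$ describes the clean electrodes and vanishes on the finitely many basis states of the wire. The Hermitian matrix $V$ contains the wire, its bases and the change of potential near the contacts. It acts on a finite set $K$, which consists of the wire and parts $K_L$, $K_R$ of the top layers. The geometry, including the electrode spacing $L_{es}$, enters only through $V$, which is held fixed when the cell is enlarged.

Let $g(k,z)$ be the Green's function of $H_0$ at wave vector $k$, restricted to $K$. It is block diagonal, equals $1/z$ on the wire, and is the Cauchy transform of a positive matrix measure. The single wire and the $N_1\times N_2$ cell are described, respectively, by
\begin{equation}
g(z)=\int\!\frac{d^2k}{(2\pi)^2}\,g(k,z),\quad
g_N(z)=\frac{1}{N_1N_2}\sum_k g(k,z).
\end{equation}
The sum runs over $k_i=(2\pi m_i+\theta_i)/N_i$, where $\theta$ is the $k$ point of the supercell, and the cell is larger than $K$. Unless stated otherwise, $N\to\infty$ means $N_1,N_2\to\infty$ with $\theta$ depending arbitrarily on $N$.

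At almost every real energy $E$ we write the boundary values as
\begin{equation}
g=x-i\gamma,\quad \gamma=b+s,\quad g_N=x_N-ib_N,
\end{equation}
with Hermitian $x$ and $x_N$. Here $b$ and $b_N$ are the zone and mesh averages of $b(k,E)=-{\rm Im}\,g(k,E+i0)$, the contribution of the bulk continuum. The remainder $s\ge0$ comes from the poles of $g(k,z)$ and is $\pi$ times the local spectral density of surface states. On a finite mesh these poles are isolated and contribute only to $x_N$.

For any matrix $g$ with $\gamma=-{\rm Im}\,g\ge0$ and $1-gV$ invertible, put
\begin{equation}
M[g]=V(1-gV)^{-1},\quad S[g]=1-2i\gamma^{1/2}M\gamma^{1/2}.
\label{eq:S}
\end{equation}
The identity
\begin{equation}
M-M^\dagger=-2iM^\dagger\gamma M
\label{eq:opt}
\end{equation}
makes $S$ unitary. Its blocks $r=S_{LL}$ and $t=S_{RL}$ describe reflection and transmission. The channel transmissions are the eigenvalues of $t^\dagger t$, and the Landauer conductance in units of G$_0$ is
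\begin{equation}
T[g]={\rm tr}\,t^\dagger t=4\,{\rm tr}(\gamma_RM\gamma_LM^\dagger).
\end{equation}
We abbreviate $T=T[g]$ for the single wire and $T_N=T[g_N]$ for the array. The latter is the quantity that wave-function matching computes \cite{khomyakov}.

Since $T_N(E)$ can vary on ever finer energy scales, we describe limits statistically. A sequence $Y_N(E)$ has the {\it limit law} $\nu_E$ if
\begin{equation}
\int f(E)\,\Phi(Y_N(E))\,dE\to\int f(E)\,\langle\Phi(Y)\rangle\,dE
\label{eq:law}
\end{equation}
for all integrable $f$ and bounded continuous $\Phi$. The brackets denote the average over the probability measure $\nu_E$. If $f$ is the thermal window, $\int fT_N\,dE$ is the conductance at fixed temperature. Lowering the temperature after the limit $N\to\infty$ gives $\langle T\rangle$ at the Fermi level $E_F$, for almost every $E_F$.

We use the standard properties of such laws \cite{young}. A tight sequence has a subsequence with a limit law, and it suffices to test characteristic functions. Terms that vanish in measure can be dropped, and $\Phi$ need only be continuous $\nu_E$-almost everywhere. The law is a point mass exactly when $Y_N$ converges in measure on bounded energy sets.

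{\it Lemma.} (a) $b_N\to b$ in $L^1(dE)$. (b) For large $\Lambda$, the energies at which $\|g_N\|$ or $\|(1-g_NV)^{-1}\|$ exceeds $\Lambda$ have measure $O(1/\Lambda)$, uniformly in $N$ and $\theta$. (c) Let $\Phi(g)=\exp(-i\tau a^\dagger ga)$ or $\Phi(g)=M[g-i\delta]$, where $a$ is a vector and $\tau,\delta>0$. Then $\int f\Phi(g_N)\,dE\to\int f\Phi(g)\,dE$ for every integrable $f$.

{\it Proof.} (a) For ${\rm Im}\,z>0$, the surface Green's function of the periodic part of an electrode is the only solution of
\[
Y=(z-h-BYB^\dagger)^{-1},\qquad {\rm Im}\,Y\le0 .
\]
Indeed, iteration shows that any solution is the first block of the resolvent of an $n$-layer slab with $BYB^\dagger$ added to its last layer. This resolvent has norm at most $1/{\rm Im}\,z$. The square-summable solution of the semi-infinite problem, truncated to $n$ layers, satisfies the slab equation up to an error that vanishes as $n\to\infty$, so the first blocks agree.

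It follows that $\psi=a^\dagger g(k,z)a$ is a semialgebraic function of $\cos k_i$, $\sin k_i$, ${\rm Re}\,z$ and ${\rm Im}\,z$. By the Tarski-Seidenberg theorem \cite{bcr}, the following are then semialgebraic as well: the density $a^\dagger b(k,E)a$, the point mass $-\lim_{\eta\downarrow0}\eta\,{\rm Im}\,\psi(k,E+i\eta)$, and the set $\Sigma$ where $-{\rm Im}\,\psi(k,E+i0)=\infty$.

For each $k$, the section $\Sigma_k$ has measure zero and carries the singular part of the spectral measure \cite{teschl}. Being semialgebraic, it is finite, with a size bounded uniformly in $k$. The total singular mass is therefore semialgebraic in $k$. The total mass is a trigonometric polynomial, so $\int a^\dagger b(k,E)a\,dE$ is semialgebraic too.

Semialgebraic functions are continuous almost everywhere. Thus, for almost every $k_0$, as $k\to k_0$ the nonnegative densities converge for almost every $E$, and their integrals converge. By Scheff\'e's lemma they converge in $L^1(dE)$. Replacing each $k$ by its nearest mesh point and using dominated convergence gives $a^\dagger b_Na\to a^\dagger ba$ in $L^1$. Polarization gives (a).

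(b) Dyson's equation gives $(1-g_NV)^{-1}=1+\mathcal G_NV$, where $\mathcal G_N$ is the full Green's function on $K$. The entries of $g_N$ and $\mathcal G_N$ are Cauchy transforms of measures of total variation at most one. Such a transform exceeds $\Lambda$ in modulus on a set of measure $O(1/\Lambda)$ \cite{loomis}. The same argument shows that $1-gV$ is invertible almost everywhere.

(c) The exponential is bounded by one. For the second function, $1-(g-i\delta)V$ is invertible: a null vector $u$ satisfies $(Vu)^\dagger(\gamma+\delta)Vu=0$, so $Vu=0$ and then $u=0$. Unitarity of $S[g-i\delta]$ gives $\|M[g-i\delta]\|\le1/\delta$. In both cases $\Phi(g_N(z))$ is analytic and uniformly bounded for ${\rm Im}\,z>0$. It tends to $\Phi(g(z))$ there, because $g_N(z)$ is a Riemann sum of a continuous function. This is the assertion when $f$ is a Poisson kernel, and Poisson kernels span a dense subspace of $L^1$. $\square$

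By (a) and (b), $g_N$ has limit laws along subsequences. Each is carried by matrices $X-ib$, with $X$ Hermitian and $1-(X-ib)V$ invertible. The function $S$ is continuous at these matrices.

We next compare the array with the single wire. With $M=M[g]$ that of the single wire, define
\begin{equation}
F(Y,Y')=4\,{\rm tr}(Y'MYM^\dagger).
\end{equation}
For example, $F(b_L,s_L)$ is the flux scattered from the bulk states of the left electrode into its surface states, and $T=F(\gamma_L,\gamma_R)$.

{\it Theorem 1.} For arbitrary electrodes and $V$, the following hold as $N\to\infty$.

(i) The limit law of $a^\dagger x_Na$ is the Cauchy distribution with center $a^\dagger xa$ and half-width $a^\dagger sa$.

(ii) $\int fS[g_N]\,dE\to\int fS_b\,dE$, where $S_b=1-2ib^{1/2}Mb^{1/2}$.

(iii) For $f\ge0$, every limit point of $\int fT_N\,dE$ lies between $\int fT_-\,dE$ and $\int fT_+\,dE$, where
\begin{align}
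T_-&=F(b_L,b_R),\nonumber\\
T_+&=T-F(s_L,\gamma_R)+F(b_L,s_L).
\label{eq:bounds}
\end{align}

{\it Proof.} Take any subsequence with a limit law. Part (c) of the Lemma gives
\[
\langle e^{-i\tau a^\dagger Xa}\rangle\,e^{-\tau a^\dagger ba}
=e^{-i\tau a^\dagger xa}\,e^{-\tau a^\dagger(b+s)a}.
\]
Canceling the bulk factor leaves the Cauchy characteristic function, which proves (i).

Part (c) also gives $\langle M[X-ib-i\delta]\rangle=M[g-i\delta]$. Multiply by $b^{1/2}$ on both sides. By unitarity the matrix being averaged then has norm at most one, so we may let $\delta\downarrow0$ under the average. This gives $\langle S\rangle=S_b$ and proves (ii).

Equation (\ref{eq:opt}) implies $S_b^\dagger S_b=1-4b^{1/2}M^\dagger sMb^{1/2}$. Taking the trace over $K_L$, and using the Hilbert-Schmidt norm, we have
\[
\|\langle t\rangle\|^2=T_-,\qquad
|K_L|-\|\langle r\rangle\|^2=T_-+F(b_L,s)=T_+ .
\]
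For each $X$, unitarity gives $T[X-ib]=\|t\|^2=|K_L|-\|r\|^2$. Hence
\begin{equation}
\langle T\rangle=T_-+\langle\|t-\langle t\rangle\|^2\rangle
=T_+-\langle\|r-\langle r\rangle\|^2\rangle ,
\label{eq:var}
\end{equation}
which proves (iii). $\square$

Because $\theta$ is arbitrary, (ii) and (iii) also hold after any $k$-point sampling. Equation (\ref{eq:bounds}) shows that the array underestimates the conductance whenever the current injected from surface states exceeds the bulk-to-surface flux.

The theorem also supplies an exact remedy when only one electrode, say the right one, has surface states. In that case $T_+=T$, and by Eq. (\ref{eq:var}) the deficit of the array is the variance of $r$. Moreover $\langle r\rangle$ is the reflection matrix of the single wire. Its channel transmissions are therefore the eigenvalues of $1-\langle r\rangle^\dagger\langle r\rangle$. One must average the amplitude of Eq. (\ref{eq:S}) over energy before squaring it.

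{\it Theorem 2.} Fix any sequence of cells and $k$ points with $N\to\infty$. On the energies where $s=0$, the conductance and all channel transmissions converge in measure to those of the single wire, for every $V$. On the energies where $s$, $b_L$ and $b_R$ are all nonzero, $T_N(E)$ has no limit for almost every $E$, for almost every real symmetric $V$.

{\it Proof.} Where $s=0$, Theorem 1(i) and polarization give $x_N\to x$ in measure. Hence $g_N\to g$ and $S[g_N]\to S[g]$ in measure.

For the second statement, choose a subsequence along which $g_N$ has a limit law. This choice does not involve $V$. Where $s\ne0$, Theorem 1(i) shows that some diagonal element of $X$ has a continuous distribution. Two independent samples $X,X'$ therefore almost surely have a difference $Y=X-X'$ with a nonzero diagonal element. Since $T={\rm tr}\,S_{RL}^\dagger S_{RL}={\rm tr}\,S_{LR}^\dagger S_{LR}$, we may assume that it lies in the left block.

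The difference $T[X-ib]-T[X'-ib]$ is a rational function of $V$. Expanding $M=V+VgV+\cdots$, we find that its cubic term is $8\,{\rm Re}\,{\rm tr}(b_RVYVb_LV)$. Choose real vectors $c$ on $K_L$ and $c'$ on $K_R$ for which $c^\dagger Yc$, $c^\dagger b_Lc$ and $c'^\dagger b_Rc'$ are nonzero. For $V=cc^\dagger+cc'^\dagger+c'c^\dagger$ the cubic term is eight times the product of these three numbers. The rational function is thus not identically zero, and it vanishes only on a null set of $V$.

By Fubini's theorem, for almost every $V$ and $E$ the limit law of $T_N$ is not a point mass. This excludes convergence on any set of energies of positive measure. $\square$

When $s=0$, the convergence $g_N\to g$ does not involve the wire. The whole trace then converges, together with its derivatives, along any compact smooth path $V(L_{es})$ on which $1-gV$ is invertible. A nondegenerate minimum of the true trace is reproduced in this case.

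We now find the full limit law for a contact with any number of orbitals. Suppose that, for $E$ near a compact interval $I$, the electrode poles form one band $\epsilon(k)$ with residue matrix $Z(k)\ge0$, both real analytic. Suppose also that $\epsilon$ is even in $k_1$, and that each contour $\epsilon=E$ is a single closed curve inside the zone with nonzero curvature and velocity. This describes a Shockley band on one electrode, or on two mirror-image electrodes.

{\it Theorem 3.} Under these assumptions, average uniformly over $\theta$, let $N_1\to\infty$, and then let $N_2\to\infty$ \cite{note}. On $I$ the limit law of $g_N$ is that of $x-ib+\Xi$, where the random Hermitian matrix $\Xi$ satisfies
\begin{equation}
\ln\langle e^{i\,{\rm tr}A\Xi}\rangle
=-\pi\!\int\!\frac{d^2k}{(2\pi)^2}\,\delta(E-\epsilon(k))\,|{\rm tr}AZ(k)|
\label{eq:stable}
\end{equation}
for all Hermitian $A$. In particular, for every $V$ the limiting conductance is
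\begin{equation}
\langle T\rangle=\langle T[x-ib+\Xi]\rangle ,
\label{eq:multi}
\end{equation}
and the channel transmissions are distributed as those of $S[x-ib+\Xi]$.

{\it Proof.} Take a smooth cutoff $0\le\chi(k)\le1$ that equals one on the contours with $E\in I$ and vanishes outside a small neighborhood of them. Write $g(k,z)=\chi Z/(z-\epsilon)+\tilde g(k,z)$. The remainder is the Cauchy transform of a positive measure, with the same $b(k,E)$ and no surface-state weight in $I$. The proof of Theorem 1(i) applies to it and gives $\tilde g_N\to\tilde g$ in measure on $I$, uniformly in $\theta$. It remains to treat the pole term.

A line of fixed $k_2$ that cuts the contour does so at $k_1=\pm\kappa(k_2,E)$. Let $Z_\pm$ be the residues there, and write $\partial\epsilon/\partial k_1=\sigma v$ at $k_1=\kappa$, with $v>0$ and $\sigma=\pm1$. Subtracting multiples of $\cot[(k_1\mp\kappa)/2]$ removes both poles and leaves a continuous periodic function of $k_1$. We use $\sum_{m=0}^{n-1}\cot(y+\pi m/n)=n\cot ny$. As $N_1\to\infty$, the mesh average of $\chi Z/(E-\epsilon)$ over $k_1$ is then
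\begin{equation}
w+\frac{\sigma}{2v}\Big[Z_+\cot\frac{\phi-\theta_1}{2}+Z_-\cot\frac{\phi+\theta_1}{2}\Big]+o(1).
\label{eq:cot}
\end{equation}
Here $\phi=N_1\kappa$, and $w(k_2,E)$ is the principal-value average over $k_1$. On lines that miss the contour the cotangents are absent.

At the two values $k_2=k_*$ where the line is tangent to the contour, the curvature assumption gives $1/v\asymp|k_2-k_*|^{-1/2}$. It also gives
\[
\int dk_1\,\frac{\chi Z}{E+i\eta-\epsilon}=O(|k_2-k_*|^{-1/2})
\]
uniformly in $\eta>0$. To see this, change variables so that $\epsilon$ is quadratic in $k_1$ and split the denominator into two linear factors. Thus $w$ and $1/v$ are integrable in $k_2$, and the average of $w$ over $k_2$ is the Hermitian part of the pole contribution to $g$. Uniformly shifted Riemann sums of an integrable function converge in mean. The terms $w$ and $\tilde g_N$ together therefore tend to $x-ib$.

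Now fix $N_2$, and label the lines that cut the contour by $j$. For any nonzero integer vector $(n_j)$, the sum $\sum_jn_j\,\partial\kappa_j/\partial E$ is analytic under a common shift of the lines. Shift them upward until the highest line with $n_j\ne0$ becomes tangent to the contour. Its term diverges as $1/v$, while the others stay finite. The sum is therefore not identically zero, and it is nonzero for almost every $(\theta_2,E)$. By the Riemann-Lebesgue lemma, $\exp(i\sum_jn_j\phi_j)$ tends weakly to zero as $N_1\to\infty$. The phases $\phi_j$ thus become independent and uniform modulo $2\pi$, given $E$ and $\theta$.

The characteristic function of the cotangent terms is consequently a product over $j$. Its factors are the averages over $\phi$ of
\[
\exp\Big[ia_j^+\cot\frac{\phi-\theta_1}{2}+ia_j^-\cot\frac{\phi+\theta_1}{2}\Big],
\]
with $a_j^\pm=\sigma\,{\rm tr}(AZ_\pm)/(2N_2v)$ evaluated on line $j$. Each cotangent alone is a standard Cauchy variable, and its exponential has average $e^{-|a_j^\pm|}$. For $\theta_1\ne0,\pi$ the two poles are distinct, so at every $\phi$ one of the cotangents is bounded by a constant depending only on $\theta_1$. Writing each exponential as $1+(e^{i\cdots}-1)$, we see that the cross term has average $o(|a_j^+|+|a_j^-|)$. Each factor is therefore $1-(|a_j^+|+|a_j^-|)[1+o(1)]$ for small $a_j^\pm$.

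As $N_2\to\infty$, integrability of $1/v$ gives $\max_j|a_j^\pm|\to0$ in probability over $\theta_2$. It also gives
\[
\sum_j(|a_j^+|+|a_j^-|)\to\int\frac{dk_2}{2\pi}\,\frac{|{\rm tr}AZ_+|+|{\rm tr}AZ_-|}{2v},
\]
which is minus the right side of Eq. (\ref{eq:stable}). Part (b) of the Lemma makes $S$ almost surely continuous under the limit law, and Eq. (\ref{eq:multi}) follows. $\square$

Equation (\ref{eq:stable}) has a simple meaning. Divide the surface Fermi contour into short arcs, with contributions $s_j$ to $s$. The single wire sees the absorptive term $-i\sum_js_j$. The infinite array sees instead the real term $\sum_j\xi_js_j$, with independent standard Cauchy variables $\xi_j$.

To see the effect on a conductance trace, we turn to a case with a closed solution for all cell shapes and $k$ points. Let the junction be mirror symmetric between $L$ and $R$, and let the wire, with any number of atoms and orbitals, touch one orbital of each electrode. The electrodes are then described by one scalar $g=x-i\gamma$. Eliminating the wire leaves real potentials $1/a_+$ and $1/a_-$ on the even and odd combinations of the two contact orbitals. Put
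\begin{equation}
\beta=\frac b\gamma,\quad p=\frac{a_+-x}{\gamma},\quad q=\frac{a_--x}{\gamma},\quad D=p-q .
\end{equation}
Thus $\beta$ is the bulk fraction of the local density of states.

{\it Theorem 4.} For $0<\beta<1$, the conductances of the single wire and of the infinite array are
\begin{align}
T&=\frac{D^2}{(1+p^2)(1+q^2)},\label{eq:single}\\
\langle T\rangle&=\beta T\,\frac{D^2+4\beta+2(1-\beta)(1+pq)}{D^2+4\beta^2}.\label{eq:closed}
\end{align}
For almost every energy at which also $|D|\ge2\beta$, the sequence $T_N(E)$ is dense in $[0,1]$.

{\it Proof.} In the two parity sectors $M_\pm=1/(a_\pm-g)$, and $M_{RL}=(M_+-M_-)/2$. This gives Eq. (\ref{eq:single}). Shift $x$ to zero and use units with $\gamma=1$. By Theorem 1(i), $g_N$ has the limit law $X-i\beta$, where $X$ is a centered Cauchy variable of half-width $1-\beta$. With $u_+=(p-X+i\beta)^{-1}$ and $u_-=(q-X-i\beta)^{-1}$,
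\begin{equation}
T[X-i\beta]=\beta^2D^2|u_+u_-|^2=\beta D\,{\rm Im}\,\frac{u_--u_+}{D+2i\beta}.
\label{eq:TX}
\end{equation}
Residues give $\langle u_+\rangle=(p+i)^{-1}$ and $\langle u_-\rangle=(q-i)^{-1}$. Hence
\[
\langle T\rangle=\beta D\,\frac{{\rm Im}[(D+2i)(D-2i\beta)(p-i)(q+i)]}{(D^2+4\beta^2)(1+p^2)(1+q^2)},
\]
which is Eq. (\ref{eq:closed}).

For the last claim, note that $|u_+u_-|^{-2}=[(p-X)(q-X)+\beta^2]^2+\beta^2D^2$. If $|D|\ge2\beta$, the bracket has a real zero, and Eq. (\ref{eq:TX}) takes every value in $(0,1]$. Every open subinterval of $(0,1)$ then has positive probability under the limit law. By Eq. (\ref{eq:law}), the energies at which $T_N$ avoids such an interval for all $N$ beyond a given one form a null set. A countable union over rational intervals and starting points completes the proof. $\square$

Two consequences are immediate. A perfectly transmitting wire has $pq=-1$ and $|D|\ge2$, so its infinite array has
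\begin{equation}
\beta<\langle T\rangle\le\frac{\beta(1+\beta)}{1+\beta^2}<1 .
\end{equation}
Conductance quantization is therefore lost however large the cell is. The error can also have the opposite sign. For $q=0$ and $D=2\beta$, the ratio $\langle T\rangle/T=(1+\beta+2\beta^2)/(4\beta)$ is unbounded as $\beta\to0$.

Consider now a three-atom wire with one orbital per atom. The end atoms have energy $\epsilon_1$ and couple to the electrodes with strength $t_c$. The central atom has energy $\epsilon_2>E_F$ and couples to the end atoms with a strength $t_w$ that decreases on stretching. Then
\[
a_-=\frac{E-\epsilon_1}{t_c^2},\qquad a_+-a_-=\frac{2t_w^2}{t_c^2(\epsilon_2-E)} .
\]
During elongation $q$ is fixed, and $y=1/D\propto t_w^{-2}$ increases. Equations (\ref{eq:single}) and (\ref{eq:closed}) become
\begin{align}
T&=\frac{1}{(1+q^2)[1+2qy+(1+q^2)y^2]},\\
\frac{\langle T\rangle}{\beta T}&=\frac{1+2(1-\beta)qy+2[1+\beta+(1-\beta)q^2]y^2}{1+4\beta^2y^2}.
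\end{align}
For $q\ge0$ the true conductance decreases strictly throughout the elongation. For the infinite array, however,
\begin{align}
\ln\langle T\rangle={}&{\rm const}-2\beta qy\nonumber\\
&+[1+2\beta-4\beta^2+O(q^2)]\,y^2+O(y^3).
\end{align}
The bracket is positive at $q=0$ precisely when
\begin{equation}
\beta<(1+\sqrt5)/4\approx0.81 .
\end{equation}
For such $\beta$ and small $q>0$, the implicit function theorem gives a nondegenerate minimum at $y=\beta q/(1+2\beta-4\beta^2)+O(q^2)$. The trace of the array falls, passes through this minimum, rises, and finally drops to zero as $y\to\infty$. The rise is not small. At $q=0$ and $\beta=1/2$ we have $\langle T\rangle=(1+3y^2)/[2(1+y^2)^2]$. Between $y=0$ and $y=1/\sqrt3$ it grows from $1/2$ to $9/16$, while $T$ falls from $1$ to $3/4$.

Every value $0<\beta<1$ occurs for a crystalline electrode. Take the (001) face of a simple cubic lattice with unit hopping and a top-layer potential $U>1$. Separating the lateral motion gives
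\begin{align}
s&=\pi(1-U^{-2})\,\rho(E-U-U^{-1}),\nonumber\\
b&=\int_{-2}^2 d\omega\,\rho(E-\omega)\,\frac{\sqrt{4-\omega^2}}{2(1-U\omega+U^2)},
\end{align}
where $\rho$ is the density of states of the square lattice. For $U$ near one, both functions are positive and H\"older continuous on $4\le E<6$. As $E\to6$ we have $\beta\to0$, while at $E=4$ we have $\beta\to1$ as $U\downarrow1$. Continuity gives all intermediate values.

These results can be compared with earlier work. Thygesen and Jacobsen \cite{tj} separated image interference from $k$-point errors numerically, and expected both to disappear in large cells. Theorem 2 proves this, in measure, when $s=0$, and shows that it generically fails otherwise. The closest study is that of Li {\it et al.} \cite{li}, who identified the absence of surface-state channels from supercell calculations. For a gold contact they found about $0.8$ G$_0$ in a supercell and $1$ G$_0$ for the single junction. For an adatom they observed oscillations in energy that grew denser with the cell. They remarked that a larger cell need not give the single-junction result, while coupling of surface to bulk states might reduce the difference. Theorems 1, 3 and 4 give the amplitude distribution of such oscillations and the conductance that remains after they are averaged, with that coupling included to all orders.

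Several of our tools are established ones. Averaging a bounded analytic function by evaluating it at complex energy underlies the Poisson kernel of scattering theory \cite{mello}. Cauchy laws for the boundary values of Herglotz functions were developed in Refs. \cite{pearson,aw}. Independent phases arising from incommensurate lengths are familiar from quantum graphs \cite{barra}. What is added here is their application to the lateral-cell limit, including the separation of bulk and surface weight in the Lemma, the convergence criterion, and the limiting conductances.

Our statements concern elastic transport in a given one-electron potential. They do not cover a fixed artificial broadening, which gives the surface states a sink, or changes of the self-consistent potential with the cell. They also do not show that the aluminum trace of Ref. \cite{ono}, which agrees with experiment, is an artifact. They show that semi-infinite electrodes and a large cell are not enough to establish such a trace for a single wire. One must also know $s(E_F)$, a property of the clean surface that we have not evaluated for aluminum.

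In summary, we have determined when a supercell calculation with semi-infinite crystalline electrodes describes a single atomic wire, and what it describes otherwise. (1) Without surface-state weight at the contacts, the conductance, the channels and the trace converge to those of the single wire. (2) With such weight, the conductance at one $k$ point generically has no limit, and its thermal average obeys the bounds of Eq. (\ref{eq:bounds}). (3) The exact limit is Eq. (\ref{eq:multi}) for multi-orbital contacts with a Shockley band in elongated cells, and Eq. (\ref{eq:closed}) for symmetric one-orbital contacts in any cells. (4) This limit can turn a monotonic trace into one with a minimum and a rise before breaking. The exact multi-orbital law for square cells remains open. It depends on the local level statistics of the surface band, a problem of Berry-Tabor type \cite{bt}.

\begin{thebibliography}{99}
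\bibitem{review} N. Agra\"{\i}t, A. Levy Yeyati, and J. M. van Ruitenbeek, Phys. Rep. {\bf 377}, 81 (2003).
\bibitem{alexp} J. M. Krans {\it et al.}, Phys. Rev. B {\bf 48}, 14721 (1993); E. Scheer {\it et al.}, Phys. Rev. Lett. {\bf 78}, 3535 (1997).
\bibitem{cuevas} J. C. Cuevas {\it et al.}, Phys. Rev. Lett. {\bf 81}, 2990 (1998).
\bibitem{ono} T. Ono and K. Hirose, {\it Geometry and Conductance of Al Wires Suspended between Semi-Infinite Crystalline Electrodes}, preprint PRESAT-7803 (arXiv, July 2003).
\bibitem{obm} Y. Fujimoto and K. Hirose, Phys. Rev. B {\bf 67}, 195315 (2003).
\bibitem{alcalc} P. Jel\'{\i}nek, R. P\'erez, J. Ortega, and F. Flores, Phys. Rev. B {\bf 68}, 085403 (2003); K. S. Thygesen and K. W. Jacobsen, Phys. Rev. Lett. {\bf 91}, 146801 (2003).
\bibitem{tj} K. S. Thygesen and K. W. Jacobsen, Phys. Rev. B {\bf 72}, 033401 (2005).
\bibitem{papior} N. Papior, G. Calogero, S. Leitherer, and M. Brandbyge, Phys. Rev. B {\bf 100}, 195417 (2019).
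\bibitem{li} D. Li, J. L. Bertelsen, N. Papior, A. Smogunov, and M. Brandbyge, arXiv:2103.11120 (2021); see in particular Fig. 5 and Appendix D.
\bibitem{khomyakov} P. A. Khomyakov, G. Brocks, V. Karpan, M. Zwierzycki, and P. J. Kelly, Phys. Rev. B {\bf 72}, 035450 (2005).
\bibitem{young} Such laws are known as Young measures, and the convergence as stable convergence. See J. M. Ball, in {\it PDEs and Continuum Models of Phase Transitions}, Lecture Notes in Physics Vol. 344 (Springer, 1989), p. 207; E. H\"ausler and H. Luschgy, {\it Stable Convergence and Stable Limit Theorems} (Springer, 2015).
\bibitem{bcr} J. Bochnak, M. Coste, and M.-F. Roy, {\it Real Algebraic Geometry} (Springer, 1998), Chap. 2. We use that sets defined from polynomial inequalities by quantifiers are semialgebraic, and that semialgebraic sets decompose into finitely many cells.
\bibitem{teschl} G. Teschl, {\it Mathematical Methods in Quantum Mechanics} (American Mathematical Society, 2009), Sec. 3.4.
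\bibitem{loomis} L. H. Loomis, Bull. Am. Math. Soc. {\bf 52}, 1082 (1946).
\bibitem{note} Precisely, take $f$ supported in $I$ and average the left side of Eq. (\ref{eq:law}) over $\theta\in[0,2\pi)^2$. The absolute difference of the two sides has a limit superior as $N_1\to\infty$ that tends to zero as $N_2\to\infty$.
\bibitem{mello} P. A. Mello, P. Pereyra, and T. H. Seligman, Ann. Phys. (N.Y.) {\bf 161}, 254 (1985).
\bibitem{pearson} S. V. Breimesser and D. B. Pearson, Math. Phys. Anal. Geom. {\bf 3}, 385 (2000).
\bibitem{aw} M. Aizenman and S. Warzel, Probab. Theory Relat. Fields {\bf 163}, 61 (2015); arXiv:1312.7769.
\bibitem{barra} F. Barra and P. Gaspard, J. Stat. Phys. {\bf 101}, 283 (2000).
\bibitem{bt} M. V. Berry and M. Tabor, Proc. R. Soc. London A {\bf 356}, 375 (1977).
\end{thebibliography}

\end{document}
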